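\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[letterpaper]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{preremark}[theorem]{Remark}
\newenvironment{remark}{\begin{preremark}\rm}{\hfill$\Diamond$\end{preremark}}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\kk}{\mathfrak k}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Operator norm asymptotics and rigidity of coherent state transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
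Let $h$ be a uniformly convex invariant Hamiltonian on the cotangent bundle of a compact Lie group. Kirwin, Mour\~ao and Nunes showed that the associated Kostant--Souriau--Heisenberg (KSH) map becomes unitary on each isotypical component when the imaginary time $\tau_2$ tends to infinity or $\hbar$ tends to zero. We determine exactly when this happens in operator norm as $\hbar/\tau_2\to0$: it is necessary and sufficient that the Hessian of $h$ have vanishing oscillation in an affine invariant sense. The error is $O(\hbar/\tau_2)$ if and only if the cubic form of $h$ and Abreu's curvature expression are bounded. Unless $h$ is quadratic, the error cannot decay faster than a fixed power of $\hbar/\tau_2$. Finally, for fixed $\hbar$, the KSH map is unitary at all times if and only if $h$ is quadratic, while unitarity at a single time does not suffice.
\end{abstract}
\tableofcontents

\section{Introduction}

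Geometric quantization assigns a Hilbert space to each polarization of a symplectic manifold, and it is a basic problem to relate these spaces by natural unitary maps. Let $K$ be a compact connected Lie group of dimension $n$, with Lie algebra $\kk$. On $T^*K$, the vertical polarization and the standard K\"ahler polarization are related in this way by the coherent state transform (CST) of Hall \cite{Hall94,Hall02}.

The standard K\"ahler polarization is generated by the Hamiltonian $\frac12|Y|^2$. Kirwin, Mour\~ao and Nunes \cite{KMN13,KMN14} replaced it by an arbitrary element $h$ of the set $\Conv(K)$ of smooth $Ad$-invariant functions on $\kk$ whose Hessian satisfies $H\geq c_0I$ for some $c_0>0$.\footnote{This is the sense in which the lower bound on the Hessian is used in \cite{KMN14}; see the proof of Theorem 3.9 there. We follow the numbering of the arXiv version.} For $\tau=\tau_1+i\tau_2$ with $\tau_2>0$, they obtain a Hilbert space $\mathcal H_{\tau,h}$ and two maps from $L^2(K)$ to it. The first, $U^{\tau,h}$, is unitary and intertwines two covariant pairs, as in Mackey's theorem. The second, the KSH map $C_{\tau,h}$, is composed of two complex time evolutions and coincides with the CST for $h=\frac12|Y|^2$. The main result of \cite{KMN14} (Theorems 4.1 and 4.6) is that $C_{\tau,h}-U^{\tau,h}$ tends to zero on each fixed summand of the Peter--Weyl decomposition as $\tau_2\to\infty$ or $\hbar\to0$. Large time limits of this kind were later used to define the inner product at infinite Mabuchi geodesic time \cite{BHKMN}, and were extended to compact symmetric spaces \cite{BFHMN}.

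These statements concern one representation at a time. They do not control the KSH map as an operator, and in fact it can be unbounded for every $\tau$ (Remark \ref{examples}). In this paper we study the operator norm. Put $s=2\tau_2/\hbar$, so that both limits above are cases of $s\to\infty$, and let
\begin{equation}\label{defE}
\cE(s)=\sup\big\{\|C_{\tau,h}^*C_{\tau,h}-1\|\ :\ 2\tau_2/\hbar=s\big\}\in[0,\infty].
\end{equation}
Our results hold for every $K$ and every $h\in\Conv(K)$, and fall into three parts.

\smallskip
\noindent\textbf{1. Convergence in operator norm.} (See Theorem \ref{main}.) One has $\cE(s)\to0$ if and only if
\begin{equation}\label{defomega}
\omega(r):=\sup_{p\in\kk}\ \inf_{A\in GL(\kk)}\int_{|z|<1}\big|A^{T}H(p+\sqrt r\,Az)A-I\big|\,dz
\end{equation}
tends to zero as $r\to0$. When $H$ is bounded, this says that $H$ has vanishing mean oscillation in the sense of Sarason \cite{Sarason}. In general the condition allows very fast growth of $h$, but it fails for some polynomials.

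\smallskip
\noindent\textbf{2. The rate of convergence.} (See Theorems \ref{rate} and \ref{saturation}.) Let $|T|$ be the norm of the third derivative of $h$ in the metric $H$, and let $S=-\partial_i\partial_jh^{ij}$ be Abreu's expression \cite{Abreu}, where $(h^{ij})=H^{-1}$. The eigenvalues of $C_{\tau,h}^*C_{\tau,h}$ have a complete expansion in $1/s$, with first coefficient
\[
b_1=-\tfrac18S-\tfrac1{24}|T|^2 .
\]
In \cite{KMN14} this coefficient was considered explicitly only for $K=S^1$. We prove that $\cE(s)=O(1/s)$ if and only if $|T|$ and $S$ are bounded. Moreover, there is an integer $\ell(n)$ such that $\cE(s)=o(s^{-\ell(n)})$ only for quadratic $h$. The exponent $1$ works when $n\le2$ or when $h$ is a function of $|Y|$, hence for all groups of rank one. We have not been able to decide whether it works in general.

\smallskip
\noindent\textbf{3. Unitarity at fixed $\hbar$.} (See Theorem \ref{fixed}.) Fix $\hbar$. Then $C_{\tau,h}$ is unitary for all $\tau$ if and only if $h$ is quadratic. The same conclusion follows if the error on each summand decays faster than every exponential in $\tau_2$, whereas any given exponential rate is achieved by some non-quadratic $h$. Theorem 3.17(2) of \cite{KMN14} asserts that non-quadratic Hamiltonians never give unitary KSH maps. For a single $\tau$ this is not correct (Remark \ref{single}), and we do not use it.

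\medskip
Kirillov's character formula reduces these questions to a Laplace integral on $\kk$. In statistical terms, this integral is the total mass of a saddlepoint approximation. Sufficient conditions for uniform accuracy of such approximations appear in \cite{Jensen,BK}. In one dimension, the cases where they are exact up to normalization were classified in \cite{Daniels,BJ}, and a formal multidimensional version of that problem is studied in \cite{KO}. The main work below lies in the converse statements. We prove them by rescaling $h$, at small scales in Sections \ref{s3} and \ref{s4} and at large scales in Section \ref{s5}, and showing that the limit is quadratic.

\section{The KSH map as a Laplace integral}\label{s2}

In this section we compute the spectrum of $C_{\tau,h}^*C_{\tau,h}$ and collect its elementary properties. We identify $\kk$ with $\kk^*$ and with $\R^n$ by means of the invariant inner product. Repeated indices are summed, $B_R$ is the ball of radius $R$ about $0$, and ``quadratic'' means a polynomial of degree two.

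The map $y\mapsto u(y)=\nabla h(y)$ is a diffeomorphism of $\R^n$. Let $g$ be the Legendre transform of $h$ and $G$ its Hessian, so that $G(u(y))=H(y)^{-1}\le c_0^{-1}I$. Define
\begin{gather*}
D(x,y)=h(x)-h(y)-\ip{u(y)}{x-y}=h(x)+g(u(y))-\ip x{u(y)},\\
d\mu=\sqrt{\det H}\,dy=\sqrt{\det G}\,du,
\end{gather*}
and
\begin{equation}\label{defN}
N_s(p)=\Big(\frac s{2\pi}\Big)^{n/2}\int e^{-sD(p,y)}\,d\mu(y).
\end{equation}
Since $G$ is bounded and $g$ is superlinear, $N_s(p)$ is finite, continuous in $p$, and holomorphic for $\operatorname{Re}s>0$. If $h$ is quadratic, then $N_s\equiv1$.

For a highest weight $\lambda$, let $p_\lambda=-\hbar(\lambda+\rho)$, where $\rho$ is the Weyl vector. Let $\Lambda_\hbar$ be the union of the adjoint orbits of the points $p_\lambda$. Every point of $\kk$ lies within distance $C\hbar$ of $\Lambda_\hbar$. We recall from \cite[Proposition 3.13, Theorem 3.16 and (4.3)]{KMN14} that, on the summand $V_{\lambda\otimes\lambda^*}$ of $L^2(K)$, one has $C_{\tau,h}=a_\lambda e^{-\tau_2h(p_\lambda)/\hbar}\,U^{\tau,h}$, where $a_\lambda>0$ and
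\begin{equation}\label{alambda}
a_\lambda^2=\frac1{d_\lambda}\Big(\frac{s}{2\pi}\Big)^{n/2}\int_\kk\chi_\lambda(e^{2i\tau_2u})\,\eta(\tau_2u)\,e^{-s(\ip uy-h(y))}\,d\mu(y).
\end{equation}
Here $\chi_\lambda$ and $d_\lambda$ are the character and the dimension of the representation, and $\eta$ is the invariant function equal to $\prod_{\alpha>0}\sinh(\alpha)/\alpha$ on a Cartan subalgebra.

\begin{proposition}\label{spectrum}
On $V_{\lambda\otimes\lambda^*}$ one has $C_{\tau,h}=N_s(p_\lambda)^{1/2}\,U^{\tau,h}$. Consequently,
\[
\|C_{\tau,h}^*C_{\tau,h}-1\|=\sup_{p\in\Lambda_\hbar}|N_s(p)-1|,\qquad \cE(s)=\sup_{p\in\kk}|N_s(p)-1|.
\]
\end{proposition}

\begin{proof}
Kirillov's formula \cite{Kirillov} reads
\[
\chi_\lambda(e^{2i\tau_2u})\,\eta(\tau_2u)=d_\lambda\int_Ke^{s\ip{Ad_kp_\lambda}u}\,dk .
\]
Insert it in (\ref{alambda}). Since $h$ and $\mu$ are invariant, the integral over $\kk$ does not depend on $k$, and we get $a_\lambda^2=e^{sh(p_\lambda)}N_s(p_\lambda)$. The last assertion holds because $N_s$ is continuous and invariant, and $\bigcup_{\hbar>0}\Lambda_\hbar$ is dense.
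\end{proof}

In particular, $\|C_{\tau,h}-U^{\tau,h}\|\le\cE(s)$. If $\cE(s)\le\frac12$, the operators on $\mathcal H_{\tau,h}$ obtained by conjugating $f\in C^0(K)$ with these two maps differ in norm by at most $3\cE(s)\|f\|_\infty$. So $\cE$ also controls the distance to Mackey's covariant pair.

Invariance of $h$ plays no further role in the general arguments. For $p\in\R^n$, $r>0$ and $A\in GL(n,\R)$, consider the \emph{rescaling}
\[
h_{p,r,A}(z)=r^{-1}D(p+\sqrt r\,Az,\,p).
\]
It is nonnegative, vanishes at $0$, and has Hessian $A^TH(p+\sqrt rAz)A$. In the coordinate $z$, the objects $D$, $\mu$, $|T|^2$ and $S$ associated with it are $r^{-1}D$, $r^{-n/2}\mu$, $r|T|^2$ and $rS$. Therefore
\begin{equation}\label{scaling}
N_s^{h_{p,r,A}}(z)=N_{s/r}(p+\sqrt r\,Az).
\end{equation}
For a sequence $h_k$ of rescalings, we denote the associated objects by $g_k,H_k,D_k$ and so on.

We will also use the volume function $V_p(t)=\mu\{y:D(p,y)\le t\}$, for which
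\begin{equation}\label{NV}
N_s(p)=\Big(\frac s{2\pi}\Big)^{n/2}\int_0^\infty e^{-st}\,dV_p(t).
\end{equation}
Thus $N_s(p)=1$ for all $s$ if and only if $V_p(t)=\kappa_nt^{n/2}$, where $\kappa_n=|B_{\sqrt2}|$. Finally, let $\varphi=\log\det G$ and $(g^{ij})=G^{-1}$. Differentiating $H^{-1}$ gives
\begin{equation}\label{abreu}
\partial_jh^{ij}=-h^{ij}\partial_j\log\det H=\frac{\partial\varphi}{\partial u_i},\qquad S=-g^{ij}\frac{\partial^2\varphi}{\partial u_i\partial u_j}.
\end{equation}

\begin{lemma}\label{expansion}
As $s\to\infty$, locally uniformly in $p$,
\begin{equation}\label{series}
N_s(p)\sim1+\sum_{j\geq1}b_j(p)\,s^{-j}.
\end{equation}
Each $b_j$ is a universal polynomial with rational coefficients in $(\det H)^{-1}$ and the derivatives of $h$, and $b_1=-\frac18S-\frac1{24}|T|^2$.
\end{lemma}

\begin{proof}
The region $D(p,y)>\epsilon$ contributes at most $s^{n/2}e^{-(s-1)\epsilon}N_1(p)$. Laplace's method on the complement gives the expansion and the form of its coefficients. To find $b_1$, we may assume $p=0$ and $H(0)=I$. With all derivatives taken at $0$, and $\beta_i=h_{ijj}$,
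\begin{align*}
D(0,y)&=\tfrac12|y|^2+\tfrac13h_{ijk}y_iy_jy_k+\tfrac18h_{ijkl}y_iy_jy_ky_l+\dots,\\
\tfrac12\log\det H(y)&=\tfrac12\beta_iy_i+\tfrac14(h_{ijkk}-h_{ikl}h_{jkl})y_iy_j+\dots
\end{align*}
Taking Gaussian moments,
\begin{align*}
b_1&=-\tfrac38\Delta^2h+\tfrac14(\Delta^2h-|T|^2)+\tfrac18|\beta|^2-\tfrac12|\beta|^2+\tfrac1{18}(6|T|^2+9|\beta|^2)\\
&=-\tfrac18\Delta^2h+\tfrac1{12}|T|^2+\tfrac18|\beta|^2 .
\end{align*}
By (\ref{abreu}), $S(0)=\Delta^2h-|T|^2-|\beta|^2$, and the formula follows.
\end{proof}

For analytic data, a trivial expansion implies an exact identity.

\begin{lemma}\label{watson}
Let $\Phi$ and $a>0$ be real analytic on an open convex neighborhood of $0$. Suppose that $\Phi$ has positive definite Hessian and compact sublevel sets, with minimum $\Phi(0)=0$, and that $I(s)=s^{n/2}\int ae^{-s\Phi}$ is finite for $s>0$. If $I(s)=c+O(s^{-\infty})$ as $s\to\infty$, then $I\equiv c$.
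\end{lemma}

\begin{proof}
For a unit vector $\theta$ and $t\geq0$, let $R(\theta,t)\geq0$ solve $R\sqrt{\Phi(R\theta)/R^2}=t$. By the implicit function theorem, $R$ is analytic, including at $t=0$. Polar coordinates then show that $W(t)=\int_{\Phi\le t^2}a$ is analytic on $[0,\infty)$. Watson's lemma, applied to $I(s)=s^{n/2}\int_0^\infty e^{-st^2}W'(t)\,dt$, shows that the Taylor series of $W$ at $0$ is a multiple of $t^n$. Hence so is $W$.
\end{proof}

\section{Asymptotic unitarity in operator norm}\label{s3}

Recall the quantities $\cE$ and $\omega$ from (\ref{defE}) and (\ref{defomega}).

\begin{theorem}\label{main}
Let $h\in\Conv(K)$. Then $\cE(s)\to0$ as $s\to\infty$ if and only if $\omega(r)\to0$ as $r\to0$.
\end{theorem}

\subsection{Sufficiency}

\begin{lemma}\label{blowup}
Suppose that $\omega(r)\to0$. Given $p_k\in\R^n$ and $r_k\to0$, there are $A_k$ such that $h_k=h_{p_k,r_k,A_k}$ converges to $\frac12|z|^2$ in $C^1_{loc}$, while $H_k\to I$ and $\sqrt{\det H_k}\to1$ in $L^1_{loc}$.
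\end{lemma}

\begin{proof}
Let $R_k\to\infty$ so slowly that $R_k^n\,\omega(R_k^2r_k)\to0$. The definition of $\omega$ at scale $R_k^2r_k$ provides $A_k$ with $\int_{B_{R_k}}|H_k-I|\to0$. By Poincar\'e's inequality, $h_k$ minus a suitable affine function converges to $\frac12|z|^2$ in $L^1_{loc}$, and hence in $C^1_{loc}$ by convexity. The affine functions tend to zero because $h_k$ and $\nabla h_k$ vanish at $0$. For every ball $B$,
\begin{equation}\label{MA}
\int_B\det H_k=|\nabla h_k(B)|\le|B|+o(1).
\end{equation}
So $\sqrt{\det H_k}$ is locally bounded in $L^2$. As it tends to $1$ locally in measure, it does so in $L^1_{loc}$.
\end{proof}

\begin{lemma}\label{volume}
Suppose that $\omega(r)\to0$. Then $t^{-n/2}V_p(t)\to\kappa_n$ as $t\to0$, uniformly in $p$. Moreover, $V_p(t)\le Ct^{n/2}e^{Ct}$ for all $p$ and $t$.
\end{lemma}

\begin{proof}
In the setting of Lemma \ref{blowup}, $D_k(0,z)$ increases along rays and tends to $\frac12|z|^2$ locally uniformly. Therefore $r_k^{-n/2}V_{p_k}(r_k)=\mu_k\{D_k(0,\cdot)\le1\}\to\kappa_n$. This is the first assertion.

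By the same lemma, we can fix $r>0$ so small that $\sup_pV_p(3r)<\infty$ and that every $y$ admits a rescaling $\tilde h=h_{y,r,A}$ with the following properties. On $\overline B_2$, the functions $\tilde h(z)$ and $\tilde D(0,z)$ are within $\frac1{50}$ of $\frac12|z|^2$, and $|\nabla\tilde h(z)-z|\le\frac1{50}$. In addition, $\tilde\mu(B)\geq\frac12|B|$ for all balls $B\subset B_2$ of radius $\frac14$.

Suppose that $D(p,y)>3r$, and write $p=y-\sqrt rAa$. Then $\tilde h(-a)>3$, so $|a|>2$. If $y'=y+\sqrt rAz$ with $|z+a/|a||<\frac14$, then $D(y',y)=r\tilde h(z)\le r$, and
\[
\frac{D(p,y')-D(p,y)}r=\tilde D(0,z)+\ip{\nabla\tilde h(z)}a\le\frac{25}{32}+\frac1{50}-2\Big(\frac34-\frac1{50}\Big)<-\frac12 .
\]
These points $y'$ form a set of $\mu$-measure at least $c>0$, with $c$ independent of $p$ and $y$. For $t\geq3r$, Fubini's theorem now gives
\[
c\,\big(V_p(t+r/2)-V_p(t)\big)\le\int_{D(p,y')\le t}V_{y'}(r)\,d\mu(y')\le CV_p(t).
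\]
Iteration yields an exponential bound, which together with the first assertion proves the second.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
By (\ref{NV}),
\[
N_s(p)=(2\pi)^{-n/2}\int_0^\infty e^{-t}s^{n/2}V_p(t/s)\,dt .
\]
By Lemma \ref{volume} and dominated convergence, this tends to $1$ uniformly in $p$.
\end{proof}

\subsection{Exact Laplace integrals}

The rescalings of $h$ may converge to a function that is finite only on part of $\R^n$. The next proposition identifies the limits that we will meet. Its second step is an analytic form of the observation \cite[Remark 1.3]{KO} that exactness of a formal Fourier transform passes to its inverse.

\begin{proposition}\label{liouville}
Let $\Theta\subset\R^n$ be nonempty, open and convex, and let $h:\Theta\to\R$ be convex with compact sublevel sets. Let $g$ be its Legendre transform and $\Theta^*$ the interior of $\{g<\infty\}$. Suppose that there are measures $\nu_s$ on $\R^n$, $s>0$, and a Radon measure $m$ on $\Theta^*$, such that
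\[
\int e^{s\ip xu}\,d\nu_s(u)=e^{sh(x)}\quad(x\in\Theta),\qquad \nu_s|_{\Theta^*}=\Big(\frac s{2\pi}\Big)^{n/2}e^{-sg}\,m .
\]
Then $\Theta=\R^n$ and $h$ is quadratic, with positive definite Hessian.
\end{proposition}

\begin{proof}
As the logarithm of a Laplace transform, $h$ is analytic. The probability measure $\nu_{s,x}=e^{s(\ip xu-h(x))}\nu_s$ has mean $\nabla h(x)$ and covariance $H(x)/s$. If $H(x)$ were degenerate, $\nu_1$ would be carried by a hyperplane. Then $h$ would be affine along a line, contrary to the compactness of its sublevel sets. Hence $H>0$. Since $h\to\infty$ at $\partial\Theta$, the map $\nabla h:\Theta\to\Theta^*$ is a diffeomorphism \cite[Theorem 26.5]{Rock}, and each function $D(\cdot,y)$ has compact sublevel sets.

\emph{Step 1: $m=\sqrt{\det G}\,du$ and $b_1=0$.} Let $\zeta\in C_c(\Theta^*)$, and let $\phi\in C_c(\Theta)$ equal $1$ near $\nabla g(\operatorname{supp}\zeta)$. Consider $\iint\phi(x)\zeta(u)\,d\nu_{s,x}(u)\,dx$ as $s\to\infty$. Integrating first in $u$, we find the limit $\int\zeta(\nabla h(x))\,dx=\int\zeta\det G\,du$. Integrating first in $x$ by Laplace's method, we find $\int\zeta\sqrt{\det G}\,dm$. This identifies $m$.

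By Chernoff's bound, $\nu_{s,x}$ has exponentially small mass outside any neighborhood of $\nabla h(x)$. The integral (\ref{defN}), restricted to a neighborhood of $x$, is therefore $1+O(s^{-\infty})$. In particular $b_1(x)=0$.

\emph{Step 2: for all $s>0$ and $u\in\Theta^*$,}
\begin{equation}\label{dual}
\int_\Theta e^{s(\ip xu-h(x))}\,dx=\Big(\frac{2\pi}s\Big)^{n/2}e^{sg(u)+\varphi(u)/2}.
\end{equation}
Let $y=\nabla g(u)$ and $A=H(y)^{-1/2}$. Replace $h$ by $h_{y,1,A}$, and $\nu_s$ by the image of $\nu_{s,y}$ under $v\mapsto A(v-u)$. The hypotheses are preserved, so we may assume that $u=0$ and $h(x)=\frac12|x|^2+\sum_{k\geq3}h^{[k]}(x)$ near $0$, with $h^{[k]}$ homogeneous of degree $k$.

Let $\hat\chi$ be smooth, equal to $1$ near $0$, and supported in a ball on which $\operatorname{Re}h(i\xi)\le-\frac14|\xi|^2$. Put $\chi(x)=(2\pi)^{-n}\int e^{i\ip\xi x}\hat\chi(\xi)\,d\xi$. Then
\begin{equation}\label{fourier}
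(2\pi s)^{n/2}\int\chi(su)\,d\nu_s(u)=\Big(\frac s{2\pi}\Big)^{n/2}\int\hat\chi(\xi)\,e^{sh(i\xi)}\,d\xi .
\end{equation}
Since $\chi$ is a Schwartz function, Step 1 shows that the left side equals
\[
\int_{|x|<s^{1/4}}\chi(x)\,e^{-sg(x/s)}\sqrt{\det G(x/s)}\,dx+O(s^{-\infty}).
\]
For every $\ell$, the factor multiplying $\chi$ has the form $1+\sum_{0<j<\ell}P_j(x)s^{-j}+O((1+|x|)^{2\ell}s^{-\ell})$, with polynomials $P_j$ vanishing at $0$. As $\int\chi P=P(0)$ for all polynomials $P$, the left side of (\ref{fourier}) is $1+O(s^{-\infty})$.

Now let $Z$ be a standard Gaussian vector, and consider the formal power series
\[
\E\exp\Big(-\sum_{k\geq3}\epsilon^{k-2}h^{[k]}(Z)\Big).
\]
For $\epsilon=is^{-1/2}$ it is the asymptotic expansion of the right side of (\ref{fourier}), so it is identically $1$. For $\epsilon=s^{-1/2}$ it is the expansion of $(s/2\pi)^{n/2}\int_\Theta e^{-sh}$. Lemma \ref{watson} gives (\ref{dual}).

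\emph{Step 3: conclusion.} A log-concave probability density with maximum $M$ and covariance $\Gamma$ satisfies $M^2\det\Gamma\le C_n$ (cf.\ \cite{Hensley}). Indeed, the inequality is affine invariant, and by John's theorem we may assume that the set where the density is at least $M/e$ lies between $B_1$ and $B_n$. Then $M$ is bounded, and log-concavity gives uniform exponential decay.

Apply this to the normalized integrand of (\ref{dual}). Its maximum is $(s/2\pi)^{n/2}(\det G)^{-1/2}$. Differentiating the logarithm of (\ref{dual}) twice in $u$, we see that its covariance is $s^{-1}G+\frac12s^{-2}\nabla^2\varphi$. Thus, for all $s>0$,
\[
G+\frac{\nabla^2\varphi}{2s}>0,\qquad\det\Big(G+\frac{\nabla^2\varphi}{2s}\Big)\le C\det G .
\]
As $s\to0$, the first inequality gives $\nabla^2\varphi\geq0$, and the second then gives $\nabla^2\varphi=0$. Hence $S=0$ by (\ref{abreu}), and $b_1=0$ forces $T=0$. So $h$ is quadratic. Since it blows up at $\partial\Theta$, we have $\Theta=\R^n$.
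\end{proof}

\subsection{Necessity}

The compactness hypothesis in Proposition \ref{liouville} is essential: the inverse Gaussian cumulant function $-\sqrt{-2x}$ satisfies all the others. To ensure it, we select the centers of our rescalings by a version of Hofer's lemma \cite{HV}.

\begin{lemma}\label{select}
Let $\varrho:\R^n\to(0,1]$ be locally bounded away from zero, with $\inf\varrho=0$. Then there are points $p_k$ such that $\varrho(p_k)<1/k$, and $\varrho(x)\geq\frac12\varrho(p_k)$ whenever $D(x,p_k)\le k\varrho(p_k)$.
\end{lemma}

\begin{proof}
Start at a point $x_0$ with $\varrho(x_0)<1/k$. If $x_j$ does not have the required property, choose $x_{j+1}$ with $D(x_{j+1},x_j)\le k\varrho(x_j)$ and $\varrho(x_{j+1})<\frac12\varrho(x_j)$. Uniform convexity gives $|x_{j+1}-x_j|^2\le2^{1-j}/c_0$. If the process did not stop, the $x_j$ would converge while $\varrho(x_j)\to0$, which is impossible.
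\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{main}]
Assume that $\cE(s)\to0$, and put
\[
\omega_0(p,r)=\inf_A\ \sup_{|z|\le2}\big|h_{p,r,A}(z)-\tfrac12|z|^2\big| .
\]
In Steps 1--3 we show that $\sup_p\omega_0(p,r)\to0$ as $r\to0$.

\emph{Step 1: a limit function.} Fix $0<\delta<\frac16$. Let $\varrho(p)$ be the supremum of those $r\le1$ for which $\omega_0(p,r')<\delta$ for all $r'\le r$. By Taylor's theorem, $\varrho$ is locally bounded away from zero. We must show that $\inf\varrho>0$, so suppose the contrary.

Take $p_k$ from Lemma \ref{select} and put $r_k=\frac13\varrho(p_k)$. Then
\begin{equation}\label{regular}
\omega_0(x,r_k)<\delta\quad\text{whenever}\quad D(x,p_k)\le kr_k .
\end{equation}
Choose $h_k=h_{p_k,r_k,A_k}$ within $\delta$ of $\frac12|z|^2$ on $\overline B_2$. By convexity, $h_k(z)\geq\frac13(|z|-1)$.

We use standard facts on epi-convergence \cite[Theorems 7.6, 7.17 and 11.34]{RW}. A subsequence of $h_k$ epi-converges to a closed convex function $h_\infty$. Let $\Theta\supset B_2$ be the interior of $\{h_\infty<\infty\}$. Then $h_k\to h_\infty$ locally uniformly on $\Theta$, and $h_k\to\infty$ off $\overline\Theta$. Likewise, $g_k$ converges to the Legendre transform $g_\infty$ of $h_\infty$, locally uniformly on the interior $\Theta^*$ of $\{g_\infty<\infty\}$.

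\emph{Step 2: $h_\infty|_\Theta$ has compact sublevel sets.} Let $z\in\Theta\setminus\{0\}$. For large $k$ we have $h_k(z)\le k$, so (\ref{regular}) provides $M_k\in GL(n,\R)$ such that, with $a_k=M_k^T\nabla h_k(z)$,
\begin{equation}\label{local}
\big|h_k(z+M_kv)-h_k(z)-\ip{a_k}v-\tfrac12|v|^2\big|\le\delta\qquad(|v|\le2).
\end{equation}
Since $h_k\geq0$, the choice $v=-a_k/|a_k|$ shows that $|a_k|\le h_k(z)+1$. So $h_k$ is uniformly bounded on $z+M_kB_2$, and the lower bound on $h_k$ shows that $M_k$ is bounded. The $h_k$ are uniformly Lipschitz near $z$, while $D_k(z+M_kv,z)\geq\frac13$ for $|v|=1$. So $M_k^{-1}$ is bounded too. Along a subsequence, $M_k$ tends to an invertible $M$. The open set $z+MB_2$ is contained in $\overline\Theta$, and hence in $\Theta$.

Take $v=M_k^{-1}z/|M_k^{-1}z|$ in (\ref{local}). Then $\ip{a_k}v\geq0$, because $\ip{\nabla h_k(z)}z\geq0$. In the limit we obtain $t>1$ with
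\[
tz\in\Theta,\qquad h_\infty(tz)\geq h_\infty(z)+\tfrac13 .
\]
It follows that $h_\infty$ is unbounded on every segment from $0$ to a point of $\partial\Theta$. By convexity, $h_\infty=\infty$ on $\partial\Theta$. Since $h_\infty$ is closed and $h_\infty(z)\geq\frac13(|z|-1)$, the claim follows.

\emph{Step 3: $h_\infty$ is quadratic.} Let $\nu_{k,s}=(s/2\pi)^{n/2}e^{-sg_k}\sqrt{\det G_k}\,du$. By (\ref{scaling}),
\[
\Big|e^{-sh_k(z)}\int e^{s\ip zu}\,d\nu_{k,s}(u)-1\Big|\le\cE(s/r_k)\longrightarrow0 .
\]
By the continuity theorem for Laplace transforms, $\nu_{k,s}$ converges weakly to a measure $\nu_s$ with $\int e^{s\ip zu}d\nu_s=e^{sh_\infty(z)}$ on $\Theta$. Consequently $\sqrt{\det G_k}\,du$ converges vaguely on $\Theta^*$ to $(2\pi/s)^{n/2}e^{sg_\infty}\nu_s$, which is therefore independent of $s$.

By Proposition \ref{liouville}, $h_\infty$ is a positive definite quadratic form on $\R^n$. Hence $\omega_0(p_k,r)\to0$ uniformly for $3r_k\le r\le6r_k$. For large $k$ this gives $\varrho(p_k)\geq6r_k$, a contradiction.

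\emph{Step 4: convergence of the Hessians.} Now let $p_k$ and $r_k\to0$ be arbitrary. By what we have shown, there are rescalings $h_k=h_{p_k,r_k,A_k}$ converging to $\frac12|z|^2$ in $C^1_{loc}(B_2)$. Since $N_s^{h_k}(0)\to1$ for every $s$, formula (\ref{NV}) and the continuity theorem give
\[
\mu_k\{D_k(0,\cdot)\le t\}\to\kappa_nt^{n/2}.
\]
For $t<2$, these sets converge to the ball of radius $\sqrt{2t}$. Hence $\int_{B_1}\sqrt{\det H_k}\to|B_1|$. Together with (\ref{MA}), this shows that $\sqrt{\det H_k}\to1$ in $L^2(B_1)$.

The divergence theorem gives $\int_{B_1}\tr H_k\to n|B_1|$. So the nonnegative function $\tr H_k-n(\det H_k)^{1/n}$ tends to $0$ in $L^1(B_1)$. By the equality case of the arithmetic--geometric mean inequality, $H_k\to I$ in measure on $B_1$. As $|H_k|\le\tr H_k$ and $\tr H_k\to n$ in $L^1(B_1)$, the convergence holds in $L^1(B_1)$. This proves that $\omega(r)\to0$.
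\end{proof}

\begin{remark}\label{examples}
(a) Let $K=S^1$, fix $\hbar$, and take points $p_j\in\Lambda_\hbar$ at mutual distances greater than $2$. Choose a smooth $h$ with $h''\geq1$ such that $h''(p_j+y)$ equals $1+1/(jy^2)$ for $e^{-j}\le y\le1$, and is at most $1+2e^{2j}/j$ for $0\le y\le e^{-j}$. Then
\[
D(p_j,p_j+1)=\int_0^1y\,h''(p_j+y)\,dy\le3,\qquad\mu([p_j,p_j+1])\geq\sqrt j .
\]
So $N_s(p_j)\to\infty$ for every $s$, and $C_{\tau,h}$ is unbounded for every $\tau$.

(b) Let $K=T^2$ and $h=x^2+y^2+(x^4+y^4)^2$. For each $r$, the rescalings at $(0,y)$ with $A=\operatorname{diag}(r^{-1/4}y^{-1},y^{-3})$ converge to $2z_1^4+28z_2^2$ as $y\to\infty$. A comparison of unit sublevel sets shows that this limit is linearly equivalent to any limit provided by Lemma \ref{blowup} along a diagonal sequence. As it is not quadratic, $\cE(s)$ does not tend to zero for this polynomial.
\end{remark}

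\section{The rate of convergence}\label{s4}

\subsection{Hamiltonians with error $O(\hbar/\tau_2)$}

\begin{theorem}\label{rate}
Let $h\in\Conv(K)$. Then $\cE(s)=O(1/s)$ as $s\to\infty$ if and only if $|T|$ and $S$ are bounded on $\kk$. If each derivative of $h$ of order at least three is bounded in the metric $H$, then (\ref{series}) holds uniformly in $p$, and hence in operator norm.
\end{theorem}

The last hypothesis holds, for example, for $(1+|Y|^2)^a$ with $a\geq1$ and for $e^{|Y|^2}$. Boundedness of $|T|$ is the self-concordance condition of \cite{NN}.

\medskip
\begin{proof}
We use the following local estimate. Suppose that $|T|\le M$ on the unit ball about $z_0$, where $M\geq1$, and that $\frac12I\le H(z_0)\le2I$. Then
\begin{equation}\label{selfc}
\tfrac14I\le H\le4I,\qquad|\nabla^3h|\le8M\qquad\text{for }|z-z_0|\le1/(32M).
\end{equation}
Indeed, the first bound implies the second, so it persists along rays for this distance.

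\emph{Sufficiency.} Replace $h$ by $h_{p,1,H(p)^{-1/2}}$; all constants below are independent of $p$. By (\ref{selfc}), $|H(z)-I|\le C|z|$ near $0$. So $\omega(r)=O(\sqrt r)$, and Lemma \ref{volume} applies. It shows that the region $D(p,\cdot)>\epsilon$ contributes to $N_s(p)$ an amount that is exponentially small, uniformly in $p$. The last assertion of the theorem now follows from Laplace's method on a fixed ball.

Suppose only that $|T|$ and $S$ are bounded. On a fixed ball about $u=0$ we have $g=\frac12|u|^2+\psi$, where
\[
|\psi|\le\tfrac14|u|^2,\qquad|\nabla^j\psi|\le C|u|^{3-j}\ \ (j\le3),\qquad|\nabla\varphi|\le C,\qquad\varphi=\Delta\psi+O(|u|^2).
\]
Let $\zeta$ be a cutoff function supported in this ball and equal to $1$ near $0$. Let $\E_\sigma$ denote the Gaussian mean with covariance $\sigma I$, and take $\sigma=1/s$. Using $|e^x-1-x|\le x^2e^{|x|}$, we obtain
\begin{align*}
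N_s(p)&=\E_\sigma\big[\zeta e^{-s\psi+\varphi/2}\big]+O(e^{-cs})\\
&=1-\sigma^{-1}\E_\sigma[\zeta\psi]+\tfrac12\E_\sigma[\zeta\varphi]+O(\sigma).
\end{align*}
The heat equation gives $\E_\sigma[f]=f(0)+\frac12\int_0^\sigma\E_{\sigma'}[\Delta f]\,d\sigma'$. Since $\Delta(\zeta\psi)=\zeta\varphi+O(|u|^2)$, it suffices to prove that $\E_\sigma[\zeta\varphi]=O(\sigma)$. As $\varphi(0)=0$, this in turn follows from $\E_\sigma[\Delta(\zeta\varphi)]=O(1)$. By (\ref{abreu}),
\[
\Delta(\zeta\varphi)=-\zeta S+\operatorname{div}X+O(1),\qquad X_j=\zeta\,(\delta^{ij}-g^{ij})\,\varphi_i=O(|u|).
\]
Finally, $\E_\sigma[\operatorname{div}X]=\sigma^{-1}\E_\sigma\ip uX=O(1)$, as required.

\emph{Necessity.} If $\cE(s)=O(1/s)$, then $b_1$ is bounded by Lemma \ref{expansion}, and $\omega(r)\to0$ by Theorem \ref{main}. Since $S=-8b_1-\frac13|T|^2$, it remains to bound $|T|$.

Suppose that $|T|$ is unbounded. Apply Lemma \ref{select} to $\varrho=\min(1,|T|^{-2})$, put $r_k=\varrho(p_k)$, and let $h_k$ be given by Lemma \ref{blowup}. Then $|T_k(0)|=1$, and on $\{h_k\le k\}$ we have $|T_k|^2\le2$ and $|S_k|\le C$. Since $H_k\to I$ in $L^1_{loc}$, there are points $z_k\to0$ with $H_k(z_k)\to I$. By (\ref{selfc}), on a fixed ball about $0$ the $g_k$ are bounded in $C^3$ and uniformly convex. They converge to $\frac12|u|^2$ and satisfy
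\[
g_k^{ij}\,\partial_i\partial_j\varphi_k=-S_k,\qquad g_k^{ij}\,\partial_i\partial_j(\partial_lg_k)=\partial_l\varphi_k .
\]
The coefficients are uniformly elliptic and uniformly Lipschitz. Interior $W^{2,q}$ estimates for the first equation bound $\varphi_k$ in $C^{1,1/2}$ on a smaller ball. Schauder estimates for the second then bound $g_k$ in $C^{3,1/2}$ near $0$ \cite[Chapters 6 and 9]{GT}. Hence $\nabla^3g_k(0)\to0$, contradicting $|T_k(0)|=1$.
\end{proof}

\subsection{Lower bounds for the error}

\begin{theorem}\label{saturation}
There is an integer $\ell=\ell(n)$ with the following property. If $h\in\Conv(K)$ is not quadratic, then $b_j\not\equiv0$ for some $j\le\ell$, and hence $\cE(s)\geq cs^{-\ell}$ for some $c>0$ and all large $s$. If in addition $n\le2$, or $h$ is a function of $|Y|$, then $b_1\not\equiv0$ and $\cE(s)\geq c/s$ for large $s$.
\end{theorem}

\begin{proof}
Write $b_j=P_j/(\det H)^{e_j}$, where $P_j$ is a differential polynomial in $h$ over $\mathbb Q$. The Ritt--Raudenbush theorem \cite[Chapter III]{Kolchin} states that, in the ring of such polynomials, ascending chains of radical differential ideals stabilize. So there is an $\ell$ such that every $P_j$ has a power in the differential ideal generated by $P_1,\dots,P_\ell$. If $b_1,\dots,b_\ell$ vanish identically for a given $h$, then all the $b_j$ do.

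The equation $b_1=0$ is analytic and elliptic, with principal part $-\frac18h^{ij}h^{kl}h_{ijkl}$. Its smooth solutions are therefore analytic \cite{Morrey}. Applying Lemma \ref{watson} to (\ref{defN}) in the variable $u$, we get $N_s(p)=1$ for all $s$ and $p$. Proposition \ref{liouville}, with $m=\sqrt{\det G}\,du$, shows that $h$ is quadratic. The lower bound on $\cE$ now follows from Lemma \ref{expansion}.

Next, suppose only that $b_1\equiv0$, that is, $\partial_i\partial_jh^{ij}=\frac13|T|^2$. Multiply by $\zeta^2$, with $\zeta\in C_c^\infty(\R^n)$, and integrate by parts. By (\ref{abreu}) and $H^{-1}\le c_0^{-1}I$,
\[
\int\zeta^2|T|^2=6\int\zeta\,h^{ij}\,\partial_i\zeta\,\partial_j\log\det H\le C\Big(\int\zeta^2|T|^2\Big)^{1/2}\|\nabla\zeta\|_{L^2}.
\]
For $n\le2$ there are cutoffs $\zeta\to1$ with $\|\nabla\zeta\|_{L^2}\to0$, so $T=0$.

Finally, let $h$ be a non-quadratic function of $|Y|$ with $b_1\equiv0$. By analyticity, $h=h(0)+\frac a2|Y|^2+c|Y|^{2k}+\dots$ with $k\geq2$ and $c\neq0$. Then
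\[
b_1=-\frac c{8a^2}\,\Delta^2|Y|^{2k}+O(|Y|^{2k-2}).
\]
This is impossible, because $\Delta^2|Y|^{2k}$ is a nonzero multiple of $|Y|^{2k-4}$.
\end{proof}

\section{Unitarity at fixed $\hbar$}\label{s5}

When $\hbar$ is fixed, the KSH map sees $N_s$ only on $\Lambda_\hbar$, so the preceding local arguments no longer apply. Nevertheless, we have the following.

\begin{theorem}\label{fixed}
Fix $\hbar>0$ and let $h\in\Conv(K)$. The following are equivalent.
\begin{enumerate}
\item $h$ is quadratic.
\item $C_{\tau,h}$ is unitary for every $\tau$.
\item $C_{\tau,h}$ is unitary for a set of values of $\tau_2$ having a limit point in $(0,\infty)$.
\item For every $\lambda$ and every $M>0$, the restriction of $C_{\tau,h}-U^{\tau,h}$ to $V_{\lambda\otimes\lambda^*}$ is $O(e^{-M\tau_2})$ as $\tau_2\to\infty$.
\end{enumerate}
\end{theorem}

We first prove a statement about arbitrary relatively dense sets.

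\begin{proposition}\label{net}
Let $h$ be smooth on $\R^n$ with $H\geq c_0I$, and let $\Lambda\subset\R^n$ meet every ball of radius $R$. If $N_s(p)=1$ for all $s>0$ and $p\in\Lambda$, then $h$ is quadratic.
\end{proposition}

\begin{proof}
We may assume that $0\in\Lambda$, $h(0)=0$ and $\nabla h(0)=0$. Let $X_s$ be a random vector such that $X_s/s$ has density $(s/2\pi)^{n/2}e^{-sg}\sqrt{\det G}$. Then $\E e^{\ip p{X_s}}=e^{sh(p)}$ for $p\in\Lambda$. Moreover $V_0(t)=\kappa_nt^{n/2}$, so $sg(X_s/s)$ has the Gamma distribution with shape and mean $n/2$, for every $s$. All limits in Steps 1 and 2 are taken along subsequences of $s\to0$.

\emph{Step 1: a L\'evy--Khintchine formula.} The functions $F_s(z)=s^{-1}(\E e^{\ip z{X_s}}-1)$ are convex, vanish at $0$, and converge to $h$ on $\Lambda$. The convex hull of $\Lambda$ is $\R^n$, so they are locally uniformly bounded for $s\le1$. Hence $s^{-1}\E X_s$ is bounded. By considering $F_s(z)+F_s(-z)$, we see that $s^{-1}\E|X_s|^2e^{a|X_s|}$ is bounded for each $a$.

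Thus $s^{-1}\E X_s\to b$, and the matrix valued measures $s^{-1}xx^T\,\mathbb P(X_s\in dx)$ converge weakly, with their exponential moments. The limit has the form $\Sigma\delta_0+xx^T\Pi(dx)$, where $\Sigma\geq0$ and $\Pi$ is a measure on $\R^n\setminus\{0\}$. Therefore $h$ agrees on $\Lambda$ with
\[
F(z)=\ip bz+\tfrac12\ip{\Sigma z}z+\int\big(e^{\ip zx}-1-\ip zx\big)\,d\Pi(x).
\]
The vectors $W_s=X_s/\sqrt s$ have bounded second moments, means tending to $0$, and densities at most $(2\pi c_0)^{-n/2}$. So they converge in law to a centered vector $W$ with a density. Bounded values of $W_s$ correspond to values of $X_s$ tending to $0$, so $\E WW^T\le\Sigma$. In particular $\Sigma>0$.

\emph{Step 2: $\Pi=0$.} Suppose that $x_0\neq0$ lies in the support of $\Pi$. Given $y\in\R^n$ and $0<\epsilon<1$, choose $y'\in\Lambda$ within distance $R$ of $(1-\epsilon)y$. Then $y'=(1-\epsilon)y+\epsilon y''$ with $|y''|\le R/\epsilon$. Convexity and $h\geq0$ give $h(y)\geq F(y')-C_\epsilon$. It follows that, whenever $z_s\to z$,
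\[
\liminf s\,h(z_s/\sqrt s)\geq\tfrac12\ip{\Sigma z}z,
\]
and that the left side is infinite if $\ip z{x_0}>0$.

The convex functions $g_s(v)=sg(v/\sqrt s)$ lie between $0$ and $|v|^2/2c_0$, so they converge locally uniformly to some $g_0$. We have $g_s(v)=\sup_z(\ip zv-sh(z/\sqrt s))$, and the supremum is attained at a point with $|z|\le|v|/c_0$. Hence
\[
g_0(v)\le\sup_{\ip z{x_0}\le0}\big(\ip zv-\tfrac12\ip{\Sigma z}z\big)\le\tfrac12\ip{\Sigma^{-1}v}v .
\]
The last inequality is strict when $\ip{\Sigma^{-1}v}{x_0}>0$. For $v=W$ this happens with positive probability, since $W$ is centered and has a density. But $g_0(W)$ has the same Gamma distribution as $g_s(W_s)$. So
\[
\frac n2=\E g_0(W)<\frac12\tr(\Sigma^{-1}\E WW^T)\le\frac n2,
\]
a contradiction.

\emph{Step 3: from $\Lambda$ to $\R^n$.} After subtracting a linear function and changing coordinates linearly (which changes $R$ and $c_0$), we may assume that $h=q:=\frac12|\cdot|^2$ on $\Lambda$. Each $y$ lies in the convex hull of the points of $\Lambda$ within distance $3R$ of it, so $h\le q+C$. For $p\in\Lambda$ within distance $R$ of $y$, we then have $h(y)\geq2h(p)-h(2p-y)\geq q(y)-C'$. Thus $h-q$ is bounded, and so is $\psi=g-q$.

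Let $w_s=e^{-s\psi}\sqrt{\det G}$, which is uniformly bounded for $s\le1$, and let $\gamma_s$ be the centered Gaussian density with covariance $s^{-1}I$. The hypothesis says that $\Phi_s=\gamma_s*w_s-1$ vanishes on $\Lambda$. Also $\|\nabla^k\Phi_s\|_\infty\le C_ks^{k/2}$. The Landau--Kolmogorov inequality gives, for $k\geq2$,
\[
\|\Phi_s\|_\infty\le R\|\nabla\Phi_s\|_\infty\le C_k\|\Phi_s\|_\infty^{1-1/k}\,s^{1/2}.
\]
So $\|\Phi_s\|_\infty=O(s^\infty)$ as $s\to0$. For $j=2,3$, the function $\gamma_s*w_{js}-1$ is a Gaussian average of $\Phi_{js}$, and is also $O(s^\infty)$. Therefore
\[
\int\gamma_s\,e^{-s\psi}(1-e^{-s\psi})^2\sqrt{\det G}\,du=\int\gamma_s\,(w_s-2w_{2s}+w_{3s})\,du=O(s^\infty).
\]
If $\psi$ were not identically zero, the left side would be at least $cs^{2+n/2}$ for small $s$. Hence $g=q$, and $h=q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
By Proposition \ref{spectrum}, (1) implies (2), and (2) implies (3) and (4). Since $N_s(p)$ is holomorphic in $s$, (3) implies (2). By (\ref{NV}), $s^{-n/2}(N_s(p_\lambda)-1)$ is bounded and holomorphic for $\operatorname{Re}s\geq1$. Under (4), it decays faster than every exponential along the real axis, so it vanishes by the Phragm\'en--Lindel\"of principle. Thus (4) implies (2). Finally, (2) implies (1) by Proposition \ref{net} with $\Lambda=\Lambda_\hbar$.
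\end{proof}

We end by showing that neither (3) nor (4) can be reduced to a single condition of its kind.

\begin{remark}\label{single}
Let $K=S^1$, and fix $\tau$ and $\hbar$. Then $\Lambda_\hbar=(2\pi/k)\mathbb Z$ for some $k>0$. For $h_\epsilon=\frac12y^2+\epsilon\cos ky$, the function $N_s$ is $(2\pi/k)$-periodic. The Legendre transform of $h_\epsilon$ is $\frac12u^2-\epsilon\cos ku+O(\epsilon^2)$ in $C^2$, so (\ref{defN}) gives
\[
\frac{\partial N_s(p)}{\partial\epsilon}\Big|_{\epsilon=0}=s\big((1+x)e^{-x}-1\big)\cos kp,\qquad x=\frac{k^2}{2s}.
\]
The coefficient of $\cos kp$ is nonzero. For small $\epsilon\neq0$, therefore, $N_s-1$ has opposite signs at $0$ and $\pi/k$, and vanishes at some point $p_*$. The non-quadratic Hamiltonian $h(y)=h_\epsilon(y+p_*)$ belongs to $\Conv(S^1)$ and has $N_s=1$ on $\Lambda_\hbar$. Its KSH map at time $\tau$ is unitary.
\end{remark}

\begin{remark}
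For any $K$, let $\phi\not\equiv0$ be smooth and invariant, with compact support at distance $d>0$ from $\Lambda_\hbar$. Let $h=\frac a2|Y|^2+\phi$, with $a$ large. For $p\in\Lambda_\hbar$, the integrand in (\ref{defN}) agrees with that of $\frac a2|Y|^2$ when $|y-p|<d$. Everywhere, $D(p,y)\geq\frac a4|y-p|^2$ and $H\le2aI$. Hence $\|C_{\tau,h}^*C_{\tau,h}-1\|\le Ce^{-sad^2/8}$. At fixed $\hbar$, every exponential rate is thus achieved by a non-quadratic Hamiltonian.
\end{remark}

\end{document}
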